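\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\svect}{\underline{\mathrm{vect}}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\uq}{\underline{\mathbf q}}
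\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Recollements for weighted projective lines by rounding indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruan's classification of the recollements of the category of coherent sheaves on a weighted projective line. A sheaf is a periodic diagram. Reduction restricts it to a set of indices, and the two adjoints round an index down or up into that set. One subsheaf of the structure sheaf shows that no other recollements exist. The same description yields the ladders for the derived category and for the stable category of vector bundles.
\end{abstract}

\subjclass[2020]{14H60, 16G20, 18E10, 18G80}
\keywords{Weighted projective line, $p$-cycle, recollement, ladder}
\maketitle

\section{Introduction}

This note concerns the ways in which the category of coherent sheaves on a weighted projective line \cite{GL1} can be glued from two smaller categories. Ruan \cite{R} showed that every such gluing comes from lowering the weights. Our aim is a short, self-contained proof of this theorem.

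To state it, let $\X(\bp,\bl)$ have weights $\bp=(p_1,\dots,p_t)$ at distinct closed points $\bl=(\lambda_1,\dots,\lambda_t)$ of the projective line over a field $k$. Let $\uq=(\underline{q_1},\dots,\underline{q_t})$ be a sequence of \emph{proper} subsets $\underline{q_i}\subsetneq\{0,\dots,p_i-1\}$, and let $\bq=(q_1,\dots,q_t)$ list their sizes.

\begin{Thm}[{\cite[Thm.~1.1]{R}}; see Theorem \ref{coh}]\label{main}
Every $\uq$ gives a recollement
\begin{equation}\label{rec}
\xymatrix@C=2.5cm{
\md A \ar[r]|{-\otimes_AP}
& \coh\X(\bp,\bl) \ar[r]|{\psi^{\uq}}
\ar@/_1.5pc/[l]_{D\Hom(-,DA\otimes_AP)}
\ar@/^1.5pc/[l]^{\Hom(P,-)}
& \coh\X(\bp-\bq,\bl),
\ar@/_1.5pc/[l]_{\psi_{\uq-\one}}
\ar@/^1.5pc/[l]^{\psi_{\uq}}
}
\end{equation}
and every nontrivial recollement of $\coh\X(\bp,\bl)$ is equivalent to exactly one of these.
\end{Thm}

Here $\psi^{\uq}$ is a reduction functor, $\psi_{\uq}$ and $\psi_{\uq-\one}$ are insertion functors, and $P$ is a projective generator of $\Ker\psi^{\uq}$. Its endomorphism algebra $A=A(\uq)$ is a product of path algebras of type $\mathbb A$ over the residue fields $k(\lambda_i)$.

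The proof in \cite{R} changes one weight by one, checks the adjunctions on diagrams, and composes over all steps and all points. That the list is complete is then quoted from the description of localizing subcategories by Geigle and Lenzing \cite[Prop.~9.2]{GL2} and its dual, by way of \cite[Thm.~4.3]{PV}. We replace both parts. For existence, all reductions and insertions are changes of indices along monotone maps, so the adjunctions become inequalities between integers. For completeness, the left adjoint in a recollement provides a nonzero subsheaf of the structure sheaf, and its fibres provide a simple sheaf outside the kernel at every point (Lemma \ref{key}). The proof of Theorem \ref{main} uses no induction, no $\Ext$ groups, no Serre duality and no perpendicular calculus. Its one input about weighted projective lines is Lenzing's description by cycles \cite{L}, through which the functors in the statement are defined.

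Several ingredients are known. Cycles with several indices are the grids of Lerner and Oppermann, and \cite[Prop.~3.5]{LO} contains the recollement that keeps one index per period at one point. For parabolic sheaves, restriction of indices and its fully faithful left adjoint appear in \cite[\S2.2]{T}. Chen \cite[\S4]{C} reindexes graded modules to change one weight by any amount, building on \cite[\S9]{GL2} and \cite{CK}. Lemma \ref{key} is the counterpart for left adjoints of the result of Geigle and Lenzing, and it uses the torsion pair attached to a recollement as in \cite{PV}. What we add is the direct argument.

The two ladder theorems of \cite{R} follow with little further work.

\begin{Thm}[{\cite[Thm.~1.2]{R}}; see Theorem \ref{der}]
The functors $\psi^{\uq+s\one}$ and $\psi_{\uq+s\one}$, $s\in\Z$, induce the right half of an infinite ladder with terms $D^b(\md A)$, $D^b(\coh\X(\bp,\bl))$ and $D^b(\coh\X(\bp-\bq,\bl))$. It has $\lcm(p_1,\dots,p_t)$ as a period.
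\end{Thm}

\begin{Thm}[{\cite[Thm.~1.3]{R}}; see Theorem \ref{stab}]
For three rational points and $0\le q<p_3$, reduction and insertion functors form an infinite ladder with terms $\svect\X(p_1,p_2,q+1)$, $\svect\X(p_1,p_2,p_3)$ and $\svect\X(p_1,p_2,p_3-q)$. It has $p_3$ as a period.
\end{Thm}

The last ladder extends the recollement of Chen \cite{C} and is applied to tilting theory in \cite{DZ}. We read it off from one short exact sequence, without the reflection of recollements \cite{J} used in \cite{R}. We also find the least periods, which can be smaller than the numbers above.

Section 2 describes the category of cycles and its simple objects. Section 3 constructs \eqref{rec}. The proof of Theorem \ref{main} ends in Section 4.1, and the remainder of Section 4 treats the ladders.

\section{Preliminary}

We write $D=\Hom_k(-,k)$, and $\md A$ for the finitely generated right $A$-modules. Points are closed points, and $\im$ is the essential image.

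\subsection{Recollement and ladder}

A \emph{recollement} of $\cC$ consists of additive functors $i_*\colon\cC'\to\cC$ and $j^*\colon\cC\to\cC''$ with adjoints $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$, such that $i_*,j_!,j_*$ are fully faithful and $\im i_*=\Ker j^*$. It is \emph{nontrivial} if $\cC''\ne0$. As in \cite{R}, two recollements are \emph{equivalent} if they have the same subcategory $\Ker j^*$.

An \emph{infinite ladder} of triangulated categories consists of triangle functors $T_s\colon\cC'\to\cC$ and $\Psi^s\colon\cC\to\cC''$, $s\in\Z$, with adjoints
\[
T_s\dashv T^s\dashv T_{s+1},\qquad \Psi^s\dashv\Psi_s\dashv\Psi^{s+1},
\]
such that $T_s$ and $\Psi_s$ are fully faithful, $\im T_s=\Ker\Psi^s$ and $\im\Psi_s=\Ker T^s$. Thus any three consecutive rows in the list $\dots,(T_s,\Psi^s),(T^s,\Psi_s),\dots$ form a recollement. An integer $N>0$ is a \emph{period} if $\Ker\Psi^{s+N}=\Ker\Psi^s$ for all $s$. The subcategories $\im\Psi_s=(\Ker\Psi^s)^\perp$ then repeat as well.

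\subsection{The category of $\bp$-cycles}

Regard $\coh\PP$ as the category of finitely generated graded $k[u,v]$-modules modulo those of finite length. For each point $x$ fix an irreducible form $\pi_x$ defining it, and write $F(x)$ for the shift of $F$ by $\deg\pi_x$. These twists are commuting automorphisms. Multiplication $\pi_x\colon F(-x)\to F$ is invertible away from $x$, and its cokernel is the fibre $F\otimes k(x)$.

Give $\Z^t$ the componentwise order and the standard basis $e_1,\dots,e_t$, and put $\one=(1,\dots,1)$. A \emph{$\bp$-cycle} is a functor $E\colon\Z^t\to\coh\PP$, $n\mapsto E_n$, such that for each $i$:
\begin{itemize}
\item translation by $p_ie_i$ acts on the terms and arrows of $E$ as the twist by $\lambda_i$;
\item the arrow $E_n\to E_{n+p_ie_i}=E_n(\lambda_i)$ is multiplication by $\pi_{\lambda_i}$.
\end{itemize}
Morphisms are natural transformations $w$ with $w_{n+p_ie_i}=w_n(\lambda_i)$. The $\bp$-cycles form an abelian category $\cH=\cH(\bp)$, with kernels and cokernels computed termwise.

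This is the category obtained from $\coh\PP$ by Lenzing's cycle construction at $\lambda_1,\dots,\lambda_t$ in turn, each step adding one index. By \cite[\S4]{L} it is $\coh\X(\bp,\bl)$, and we identify the two, as does \cite[\S4.1]{R}. Adding a point of weight one to $\bl$ does not change it. The structure sheaf is the cycle $\cO$ with
\[
\cO_n=\cO_{\PP}\Big(\sum_i\lfloor n_i/p_i\rfloor\lambda_i\Big).
\]

\subsection{Simple sheaves}

For $x=\lambda_i$ put $p_x=p_i$ and $n_x=n_i$. For any other point put $p_x=1$ and $n_x=0$. If $\lambda_j\neq x$, then the arrow $E_n\to E_{n+e_j}$ is invertible at $x$, since it is the first factor of one multiplication by $\pi_{\lambda_j}$ and the last factor of another. Hence
\begin{equation}\label{stalk}
\text{up to isomorphism, the stalk of $E_n$ at $x$ depends only on $n_x$.}
\end{equation}
Let $\cH_x$ be the full subcategory of cycles whose terms are killed by $\pi_x$. It is closed under subobjects and quotients.

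\begin{Lem}\label{local}
The category $\cH_x$ is equivalent to the category of those finite-dimensional $k(x)$-representations of the oriented cycle $\Z/p_x$ in which all paths of length $p_x$ are zero. The space at the vertex $n_x$ is the stalk of $E_n$.
\end{Lem}

\begin{proof}
After adding a point of weight one we may assume $x=\lambda_i$. A linear form not vanishing at $x$ identifies a sheaf killed by $\pi_x$ with all its twists. So an object of $\cH_x$ amounts to finite-dimensional $k(x)$-spaces $V_n$, for $n\in\prod_j\Z/p_j$, and commuting maps $V_n\to V_{n+e_j}$, of which $p_j$ consecutive ones in direction $j$ compose to a fixed scalar $c_j$. Here $c_i=0$, and $c_j\ne0$ for $j\ne i$.

Restrict to the $i$-th axis. This is fully faithful, because a morphism extends uniquely along the invertible arrows in the other directions. Every representation $(V_a)$ as in the statement occurs: put $V_n=V_{n_i}$, and in each direction $j\ne i$ use $c_j$ for one of the $p_j$ steps and the identity for the others.
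\end{proof}

So the objects of $\cH_x$ have finite length, and there is one simple object $S_{x,a}$ for each $a\in\Z/p_x$. It is a composition factor of $E\in\cH_x$ exactly when $E_n\ne0$ for $n_x\equiv a$.

Every $E\in\cH$ has the quotient $E|_x\in\cH_x$ with terms $E_n\otimes k(x)$. If $E\ne0$, then some $E|_x$ is nonzero by Nakayama's lemma. Therefore
\begin{equation}\label{top}
\text{every nonzero object of $\cH$ has some $S_{x,a}$ as a quotient.}
\end{equation}
In particular the $S_{x,a}$ are all the simple objects of $\cH$.

\section{Recollements induced by rounding}

\subsection{Reduction and insertion functors}

Call a monotone map $\varphi\colon\Z^t\to\Z^t$ \emph{periodic from $\bp'$ to $\bp$} if $\varphi(m+p_i'e_i)=\varphi(m)+p_ie_i$ for all $m$ and $i$. It gives an exact functor
\[
\varphi^*\colon\cH(\bp)\to\cH(\bp'),\qquad (\varphi^*E)_m=E_{\varphi(m)}.
\]
We have $(\varphi\chi)^*=\chi^*\varphi^*$. If $\varphi\le\varphi'$, the arrows of $E$ define a natural transformation $\varphi^*\to\varphi'^*$.

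Given $\uq$, put $J_i=\Z\setminus(\underline{q_i}+p_i\Z)$ and $J=\prod_iJ_i$. Each $J_i$ is nonempty. Let $f_i\colon\Z\to J_i$ be the increasing bijection sending $0$ to the least nonnegative element. Then $f=\prod_i f_i$ is periodic from $\bp-\bq$ to $\bp$. Rounding up and down into $J$ gives two periodic maps in the opposite direction:
\[
g(n)=\min\{m: n\le f(m)\},\qquad h(n)=\max\{m:f(m)\le n\}.
\]
They satisfy
\begin{equation}\label{round}
gf=\id=hf,\qquad fh\le\id\le fg,\qquad h(n)=g(n+\one)-\one.
\end{equation}
For $s\in\Z$ put $f^{(s)}(m)=f(m-s\one)+s\one$ and $g^{(s)}(n)=g(n-s\one)+s\one$, so that $g^{(-1)}=h$. The \emph{reduction} and \emph{insertion} functors are
\[
\psi^{\uq+s\one}=(f^{(s)})^*,\qquad \psi_{\uq+s\one}=(g^{(s)})^*.
\]

These are the functors of \cite{R}. Indeed, $\psi^{\uq}=f^*$ deletes the terms in the positions $\uq$. The functors $\psi_{\uq}=g^*$ and $\psi_{\uq-\one}=h^*$ fill each gap with copies of the next term and of the previous term, respectively. Raising $s$ by one is conjugation by the shift of cycles.

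\subsection{Adjointness}

\begin{Prop}\label{adj}
For every $s\in\Z$ we have $\psi_{\uq+(s-1)\one}\dashv\psi^{\uq+s\one}\dashv\psi_{\uq+s\one}$, and the insertion functors are fully faithful.
\end{Prop}

\begin{proof}
Conjugating by shifts, we may take $s=0$. By \eqref{round} we have natural transformations
\[
\id\to g^*f^*,\quad f^*g^*=\id\qquad\text{and}\qquad \id=f^*h^*,\quad h^*f^*\to\id.
\]
The triangle identities hold, because each composite to be checked is, term by term, the image under a cycle of an arrow $n\to n$ in the poset $\Z^t$. So $h^*\dashv f^*\dashv g^*$. The two equalities show that $g^*$ and $h^*$ are fully faithful.
\end{proof}

\subsection{The kernel of reduction}

Put $\cS(\uq)=\Ker\psi^{\uq}$. It consists of the cycles with $E_n=0$ for all $n\in J$. The full subquiver of the oriented cycle $\Z/p_i$ on the proper subset $\underline{q_i}$ is a disjoint union of linearly oriented quivers of type $\mathbb A$. Let $A=A(\uq)$ be the product over $i$ of the path algebras of these subquivers over $k(\lambda_i)$, with the convention that right modules are representations.

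\begin{Prop}\label{exist}
We have $\cS(\uq)\simeq\md A$, and the simple objects of $\cS(\uq)$ are the $S_{\lambda_i,a}$ with $a\in\underline{q_i}$. If $P\in\cS(\uq)$ corresponds to $A$, then \eqref{rec} is a recollement.
\end{Prop}

\begin{proof}
Let $E\in\cS(\uq)$. By \eqref{stalk}, the stalk of $E_n$ at $x$ vanishes unless $x=\lambda_i$ and $n_i\notin J_i$ for some $i$. Decomposing by support gives $E=\bigoplus_iE^i$, where $E^i$ is concentrated at $\lambda_i$ and $E^i_n=0$ for $n_i\in J_i$. The arrow $E^i_n\to E^i_{n+p_ie_i}$ passes through such a zero term, so $E^i\in\cH_{\lambda_i}$. Conversely, every sum of this kind lies in $\cS(\uq)$. Now apply Lemma \ref{local}. The subquiver on $\underline{q_i}$ has no path of length $p_i$, so the relations disappear. This gives the simple objects and an equivalence $-\otimes_AP\colon\md A\to\cS(\uq)$, with quasi-inverse $\Hom(P,-)$.

In view of Proposition \ref{adj}, only the two left-hand adjoints remain. For $E\in\cH$ put
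\[
E'=\Ker(E\to g^*f^*E),\qquad E''=\operatorname{Coker}(h^*f^*E\to E).
\]
Both lie in $\cS(\uq)$, since the exact functor $f^*$ turns the two maps into identities. For $K\in\cS(\uq)$, adjunction gives $\Hom(K,g^*f^*E)=0=\Hom(h^*f^*E,K)$. Hence $\Hom(K,E)=\Hom(K,E')$ and $\Hom(E,K)=\Hom(E'',K)$. So the right adjoint of $-\otimes_AP$ sends $E$ to $\Hom(P,E')=\Hom(P,E)$. The left adjoint sends $E$ to $M=\Hom(P,E'')$, and naturally in $E$
\[
DM\cong\Hom_A(M,DA)\cong\Hom(E'',DA\otimes_AP)=\Hom(E,DA\otimes_AP).\qedhere
\]
\end{proof}

\section{Recollements and ladders for weighted projective lines}

\subsection{Recollements of $\coh\X(\bp,\bl)$}

A \emph{Serre subcategory} is a full subcategory closed under subobjects, quotients and extensions.

\begin{Lem}\label{key}
Let $\cK\subseteq\cH$ be a Serre subcategory whose inclusion has a left adjoint.
\begin{enumerate}
\item An object lies in $\cK$ if and only if all its simple subquotients do.
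\item If $\cK\ne\cH$, then for every point $x$ some $S_{x,a}$ lies outside $\cK$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $E^\circ\subseteq E$ be the kernel of the unit of the adjunction. Then $E/E^\circ\in\cK$, and every morphism from $E$ to an object of $\cK$ vanishes on $E^\circ$. If a quotient $E^\circ/U$ lies in $\cK$, then so does the extension $E/U$, which forces $U=E^\circ$. Thus \emph{no simple quotient of $E^\circ$ lies in $\cK$}.

(1) If all simple subquotients of $E$ lie in $\cK$, then $E^\circ$ has no simple quotient. By \eqref{top} it is zero, so $E\in\cK$. The converse is clear.

(2) All terms of $\cO|_x$ are nonzero, so every simple object is a subquotient of $\cO$. If $\cO$ were in $\cK$, then (1) would give $\cK=\cH$. Hence $\cO^\circ\ne0$. A nonzero term of $\cO^\circ$ is a subsheaf of a line bundle on $\PP$, so it is itself a line bundle. Therefore $\cO^\circ|_x\ne0$ for every $x$. A simple quotient of $\cO^\circ|_x$ is the required $S_{x,a}$.
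\end{proof}

\begin{Thm}\label{coh}
Every nontrivial recollement of $\coh\X(\bp,\bl)$ is equivalent to the recollement \eqref{rec} for exactly one $\uq$.
\end{Thm}

\begin{proof}
Put $\cK=\Ker j^*=\im i_*$. Having both adjoints, $j^*$ preserves kernels and cokernels, so $\cK$ is a Serre subcategory. Its inclusion has the left adjoint $i_*i^*$. Also $\cK\ne\cH$, since $j^*j_*\cong\id$ and $\cC''\neq0$. Define
\[
\underline{q_i}=\{\,0\le a<p_i : S_{\lambda_i,a}\in\cK\,\}.
\]
By Lemma \ref{key}(2) these subsets are proper, and $\cK$ contains no simple object at a point outside $\bl$. By Proposition \ref{exist}, $\cK$ and $\cS(\uq)$ have the same simple objects, and no other $\uq$ has this property. Lemma \ref{key}(1) applies to both subcategories and gives $\cK=\cS(\uq)$.
\end{proof}

Together with Proposition \ref{exist}, this proves Theorem \ref{main}.

\begin{Rem}
Equality of the kernels also matches the six functors. A functor with a fully faithful right adjoint is the localization at the morphisms it inverts \cite[Prop.~I.1.3]{GZ}. For both $j^*$ and $\psi^{\uq}$, these are the morphisms with kernel and cokernel in $\cK$. So $j^*$ and $\psi^{\uq}$ agree up to an equivalence of their targets. Likewise $i_*$ and $-\otimes_AP$ agree up to an equivalence of their sources, and adjoints are unique.
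\end{Rem}

\subsection{Ladders of $D^b(\coh\X(\bp,\bl))$}

We use two standard facts here. First, $\cH$ is hereditary \cite{GL1,L}. Second, suppose that a fully faithful triangle functor $F$ into $\cC$ has a left adjoint $F_l$ and a right adjoint $F_r$. Then $\cC\to\cC/\im F$ has fully faithful left and right adjoints, with images $\Ker F_l$ and $\Ker F_r$ respectively \cite[\S1.4]{BBD}.

Let $\Psi^s$ and $\Psi_s$ be the functors on bounded derived categories induced by the exact functors $\psi^{\uq+s\one}$ and $\psi_{\uq+s\one}$. Let $r_i$ be the least positive integer with $J_i+r_i=J_i$. It divides $p_i$.

\begin{Thm}\label{der}
The functors $\Psi^s$ and $\Psi_s$ belong to an infinite ladder with left term $D^b(\md A)$. Its least period is $\lcm(r_1,\dots,r_t)$. In particular $\lcm(p_1,\dots,p_t)$ is a period.
\end{Thm}

\begin{proof}
Units and counits extend termwise to complexes, so $\Psi^s\dashv\Psi_s\dashv\Psi^{s+1}$ and $\Psi_s$ is fully faithful. The embedding $\md A\to\cH$ induces isomorphisms on $\Hom$ and $\Ext^1$, and both categories are hereditary. So it induces a fully faithful functor $T_0$ onto the complexes with cohomology in $\cS(\uq)$, that is, onto $\Ker\Psi^0$.

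By the second fact, the quotient functor $Q_s\colon D^b(\cH)\to D^b(\cH)/\im\Psi_s$ has fully faithful adjoints $L_s\dashv Q_s\dashv R_s$, with images $\Ker\Psi^s$ and $\Ker\Psi^{s+1}$. Given an embedding $T_s$ onto $\Ker\Psi^s$, identify the quotient with $D^b(\md A)$ so that $L_s$ becomes $T_s$, and put $T^s=Q_s$ and $T_{s+1}=R_s$. The same step can be taken backwards. Starting from $T_0$ we obtain the ladder.

The kernel of $\Psi^s$ consists of the complexes whose cohomology vanishes on $J+s\one$, and its simple sheaves determine this set. So $N$ is a period if and only if $J+N\one=J$.
\end{proof}

For example, $\bp=(4)$ and $\underline{q_1}=\{0,2\}$ give least period $2$. The periods stated in \cite{R} should therefore be read as periods which need not be least.

\subsection{Ladders for the stable categories of vector bundles}

Let $t=3$ and let the points $\lambda_i$ be rational. Vector bundles are the cycles with locally free terms, and line bundles are those with terms of rank one. We need the following known facts, which \cite{R} also uses.
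\begin{itemize}
\item Every line bundle is isomorphic to a translate $n\mapsto\cO_{n-m}$ of $\cO$ \cite[Prop.~2.1]{GL1}.
\item Call a short exact sequence of vector bundles \emph{distinguished} if it stays exact under $\Hom(L,-)$ for all line bundles $L$. This defines a Frobenius category whose projectives are the sums of line bundles \cite[Prop.~3.2]{KLM}. Its stable category is $\svect\X(\bp)$.
\item The category $\svect\X(\bp)$ is zero if and only if some $p_i$ equals $1$ (see \cite{KLM}).
\end{itemize}

Proposition \ref{adj} for $J=\prod_i p_i\Z$ gives $\Hom(\cO,E)=\Gamma(\PP,E_0)$. Translating, we see that a sequence is distinguished exactly when it is exact on the global sections of every term. Hence every $\varphi^*$ preserves distinguished sequences, as well as line bundles. It therefore induces a triangle functor on stable categories \cite[Ch.~I, Lem.~2.8]{H}, which we mark with a bar. Proposition \ref{adj} descends to these functors.

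Fix $0\le q<p_3$, and put
\[
\uq=(\emptyset,\emptyset,\{1,\dots,q\}),\qquad \uq^c=(\emptyset,\emptyset,\{q+1,\dots,p_3-1\}).
\]

\begin{Thm}\label{stab}
The functors
\[
T_s=\bar\psi_{\uq^c+s\one},\quad T^s=\bar\psi^{\uq^c+(s+1)\one},\quad
\Psi^s=\bar\psi^{\uq+s\one},\quad \Psi_s=\bar\psi_{\uq+s\one}
\]
form an infinite ladder with terms $\svect\X(p_1,p_2,q+1)$, $\svect\X(p_1,p_2,p_3)$ and $\svect\X(p_1,p_2,p_3-q)$. It has $p_3$ as a period.
\end{Thm}

\begin{proof}
Define periodic maps $\alpha,\beta,\gamma$ from $\bp$ to $\bp$ which fix the first two coordinates and act on the third by
\[
\begin{array}{c|ccc}
&\alpha(n)&\beta(n)&\gamma(n)\\ \hline
0\le n\le q&0&n&0\\
q<n<p_3&n&p_3&p_3
\end{array}
\]
Then $\alpha^*=\psi_{\uq-\one}\psi^{\uq}$ and $\beta^*=\psi_{\uq^c}\psi^{\uq^c}$. For a vector bundle $E$, the inequalities $\alpha\le\id\le\beta$ and $\alpha\le\gamma\le\beta$ give a commutative square. At each index two opposite sides of it are identities. So the associated sequence
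\[
0\to\alpha^*E\to E\oplus\gamma^*E\to\beta^*E\to0
\]
splits termwise and is distinguished. Since $\gamma$ takes values in $p_3\Z$ in the third coordinate, $\gamma^*$ factors through weight type $(p_1,p_2,1)$. Hence $\gamma^*E$ is a sum of line bundles. In the stable category, the counit and the unit thus form a triangle
\[
\bar\psi_{\uq-\one}\bar\psi^{\uq}E\to E\to\bar\psi_{\uq^c}\bar\psi^{\uq^c}E\to.
\]
Insertions are fully faithful. So $\bar\psi^{\uq}E=0$ exactly when the unit is invertible, and $\bar\psi^{\uq^c}E=0$ exactly when the counit is invertible. This says $\Ker\Psi^0=\im T_0$ and $\Ker T^{-1}=\im\Psi_{-1}$. Conjugation by shifts gives these equalities for all $s$.

Finally, $f^{(s+p_3)}$ and $f^{(s)}$ enumerate the same set, so they differ by a translation of the source. Hence $\Ker\Psi^{s+p_3}=\Ker\Psi^s$.
\end{proof}

\begin{Rem}
(1) The diagram in \cite[Thm.~1.3]{R} gives the functors $T^s$ indices lower by one. The indices above are the ones forced by Proposition \ref{adj}.

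(2) If an outer term is zero, the least period is $1$. Otherwise $p_1,p_2\ge2$ and $0<q<p_3-1$, and the least period is $p_3$. To see this, take $F\ne0$ in $\svect\X(p_1,p_2,2)$. For $a\in\Z$ let $\delta$ be the periodic map from $\bp$ to $(p_1,p_2,2)$ which changes only the third coordinate, sending $a$ to $0$ and $a+1,\dots,a+p_3-1$ to $1$. If $a\in J_3+s$, then $\delta f^{(s)}$ is surjective and has a periodic section, so $\Psi^s(\delta^*F)\ne0$. If not, then $\delta f^{(s)}$ factors through weight type $(p_1,p_2,1)$, so $\Psi^s(\delta^*F)=0$. Thus $\Ker\Psi^s$ determines the set $J_3+s$, whose least period is $p_3$.
\end{Rem}

\end{document}
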